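\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\charfun}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Martingale convergence for tensor splines]{A short proof of the martingale convergence theorem for tensor splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Passenbrunner's convergence theorem for martingale
spline sequences on a $d$-dimensional cube with values in a Banach space with
the Radon-Nikod\'ym property, and of the corresponding version of Doob's
maximal inequality. The filtration, the spline orders and the dimension are
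arbitrary. The maximal inequality is obtained by counting overlaps of
rectangles. Convergence follows by induction on $d$, because commuting a spline
projector with a function of one variable removes the singularity of its kernel
in that variable.
\end{abstract}

\maketitle

\section{Introduction}
This article contains a new proof of the pointwise convergence theorems for
tensor product splines that were established by M.~Passenbrunner in
\cite{Pas21}. We recall the martingale results on which they are modelled,
state the spline versions, and then explain what becomes simpler.

Let $(X,\|\cdot\|)$ be a Banach space and let $(g_n)$ be a martingale that is
bounded in the Bochner space $L^1_X$. By Doob's inequality, $\sup_n\|g_n\|$
belongs to weak $L^1$. If the $g_n$ are the conditional expectations of one
integrable function, they converge almost surely, whatever $X$ is. Almost sure
convergence of \emph{all} $L^1_X$-bounded martingales is equivalent to the
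Radon-Nikod\'ym property (RNP) of $X$. These facts can be found in
\cite[Chapter~V]{DU77}.

To pass to splines, fix a bounded interval $I$. An \emph{interval filtration}
on $I$ is an increasing sequence of $\sigma$-algebras, each generated by a
finite partition of $I$ into intervals of positive length, its \emph{atoms}.
For such a $\sigma$-algebra $\mathscr F$ and an integer $r\geq1$, the spline
space $S^r(\mathscr F)$ consists of the functions that are polynomials of
degree less than $r$ on each atom and, if $r\geq2$, belong to $C^{r-2}(I)$.
Given interval filtrations $(\mathscr F_n^1),\ldots,(\mathscr F_n^d)$ on $I$
and positive integers $k=(k_1,\ldots,k_d)$, put
\[
 \mathscr F_n=\mathscr F_n^1\otimes\cdots\otimes\mathscr F_n^d,\qquad
 S_n=S^{k_1}(\mathscr F_n^1)\otimes\cdots\otimes S^{k_d}(\mathscr F_n^d).
\]
We call $(\mathscr F_n)$ an interval filtration on $I^d$. The orthogonal
projector $P_n$ of $L^2(I^d)$ onto $S_n$ has a bounded kernel, so it also acts
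on $L^1_X(I^d)$. For $k=(1,\ldots,1)$ it is a conditional expectation.

\begin{defin}[\cite{Pas20,Pas21}]
A \emph{martingale spline sequence} is a sequence $(g_n)$ in $L^1_X(I^d)$ with
$P_ng_{n+1}=g_n$ for all $n\geq1$.
\end{defin}

The martingale results above have the following counterparts. They hold for
every interval filtration on $I^d$, with constants $C$ depending only on $k$
and $d$.
\begin{enumerate}[(i)]
\item The norm of $P_n$ on $L^1_X(I^d)$ is at most $C$.
\item Every martingale spline sequence $(g_n)$ satisfies
\[
 |\{\sup_n\|g_n\|>t\}|\leq \frac Ct\,\sup_n\|g_n\|_{L^1_X},\qquad t>0.
\]
\item For every $X$ and every $f\in L^1_X(I^d)$, the sequence $(P_nf)$
converges almost everywhere to a function in $L^1_X(I^d)$.
\item If $X$ has the RNP, every $L^1_X$-bounded martingale spline sequence
converges almost everywhere to a function in $L^1_X(I^d)$.
\end{enumerate}
Statement (i) is due to A.~Shadrin \cite{Sha01}. For $d=1$, Passenbrunner and
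Shadrin \cite{PS14} proved (ii), and (iii) for mesh tending to zero.
P.~F.~X.~M\"uller and Passenbrunner \cite{MP20} obtained (iii) and (iv) for
$d=1$ without a condition on the mesh, and \cite{Pas20} shows that (iv) fails
for a suitable filtration if $X$ lacks the RNP. For general $d$, statements
(ii)--(iv) were proved in \cite{Pas21}, with (iv) as the main theorem.

The proof in \cite{Pas21} derives a localized maximal inequality from a
stopping time argument and applies it to the Lebesgue decomposition of a
finitely additive vector measure. Most of the work concerns filtrations whose
mesh does not tend to zero. There, $g_n$ is split into $2^d$ pieces, three
cases are treated separately, and limits of B-splines and of their dual
functions have to be constructed. Recently, Passenbrunner \cite{Pas26} gave an
abstract argument that covers wavelets and splines at once. For splines it
requires the mesh to tend to zero, and it takes the maximal inequality from
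\cite{Pas21}.

We prove (ii)--(iv) in full generality. The only result on splines that we
quote is the estimate from \cite{PS14} for the kernel on a single
one-dimensional partition, on which the earlier proofs rest as well. There are
two main observations. First, two rectangles made of atoms are nested as soon
as some point occupies the same position in both. This gives the maximal
inequality. Second, if $K_n$ is the one-dimensional kernel, then
$(y-x)K_n(x,y)$ is uniformly bounded and converges at every point. By induction
on $d$, it follows that
\[
 P_n(h\mu)-h\,P_n\mu
\]
converges almost everywhere for every finite measure $\mu$ dominating Lebesgue
measure $\lambda$ and every $h\in L^1_X(\mu)$. Taking for $h$ the density of
$\lambda$ with respect to $\mu$ shows that $P_n\mu$ converges, and hence so
does $P_n(h\mu)$. Finally, the RNP puts every $L^1_X$-bounded martingale spline
sequence into this form. We need neither B-splines nor a Lebesgue decomposition,
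and the distribution of the knots enters the proof only in the elementary
one-dimensional Lemma~\ref{lem:kernel}.

Several ingredients are borrowed. The use of a weak* cluster point of the
measures $\|g_n\|\lambda$ comes from \cite{MP20,Pas21}, and our construction of
the limit operator is close to \cite[Proposition~4.1]{Pas26}. Sorting atoms by
their relative position, while keeping half of the geometric decay in reserve,
is an idea from \cite{Pas21}. Subtracting $h(x)$ from $h(y)$ to tame a kernel
is a standard device for principal values of singular integrals, and
Corollary~\ref{cor:dominated} is modelled on the dominated convergence theorem
for conditional expectations \cite{BD62}, often called Hunt's lemma.

Section~\ref{sec:prelims} fixes notation and records the kernel estimate.
Statement (ii) is proved in Section~\ref{sec:maximal}.
Section~\ref{sec:measures} treats projections of measures and contains (iii).
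In Section~\ref{sec:conv} we deduce (iv), describe the limit, and recall why
the RNP is necessary.

\section{Preliminaries}\label{sec:prelims}
Affine changes of variables and modifications on null sets do not affect
(i)--(iv). We therefore take $I=(0,1]$ and atoms of the form $(a,b]$. The
endpoints in $(0,1)$ of the atoms of all the $\mathscr F_n^\ell$, $n\geq1$, are
the \emph{knots} in direction $\ell$. Lebesgue measure in any dimension is
denoted by $\lambda$ or $|\cdot|$, and ``almost everywhere'' and ``in measure''
always refer to it. The letter $C$ stands for constants that depend only on $k$
and $d$.

\begin{defin}[{\cite[Chapter~III]{DU77}}]
A Banach space $X$ has the \emph{RNP} if, for every finite measure $\mu$, each
countably additive $X$-valued measure of bounded variation that vanishes on the
$\mu$-null sets has a density in $L^1_X(\mu)$.
\end{defin}

In order to take weak* limits, we need a compact domain on which all splines
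are continuous. If $k_\ell\geq2$, let $\Omega^\ell=[0,1]$. If $k_\ell=1$, let
$\Omega^\ell$ be $[0,1]$ with a new point $\tau^+$ inserted immediately to the
right of each knot $\tau$, equipped with the order topology. Opening a gap of
length $2^{-j}$ at the $j$th knot identifies this space with a compact subset
of $\mathbb R$. We read the atoms $(a,b]$ as order intervals of $\Omega^\ell$
and add $0$ to the leftmost one, so that they form nested partitions of
$\Omega^\ell$. If $k_\ell=1$, they are both open and closed. Piecewise
polynomials are extended to the new points by their limits from the right. Then
all functions in $S_n$ are continuous on the compact metrizable space
$\Omega=\Omega^1\times\cdots\times\Omega^d$. We regard $\lambda$ as a Borel
measure on $\Omega$, with $|\Omega\setminus I^d|=0$.

Let $\mathscr L^\ell$ be the set of continuous functions on $\Omega^\ell$ that,
for some $N$, are polynomials on each atom of $\mathscr F_N^\ell$. The algebra
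$\mathscr L=\mathscr L^1\otimes\cdots\otimes\mathscr L^d$ contains every $S_n$
and separates the points of $\Omega$. By the Stone--Weierstrass theorem it is
dense in $C(\Omega)$. Hence $\mathscr L\otimes X$ is dense in $L^1_X(\mu)$ for
every finite Borel measure $\mu$ on $\Omega$.

The kernel of $P_n$ is the symmetric continuous function
$K_n(x,y)=\prod_\ell K_n^\ell(x_\ell,y_\ell)$ on $\Omega\times\Omega$, where
$K_n^\ell$ is the kernel of the orthogonal projector onto
$S^{k_\ell}(\mathscr F_n^\ell)$. For a scalar or $X$-valued Borel measure $\nu$
of bounded variation on $\Omega$, we put
\[
 P_n\nu(x)=\int_\Omega K_n(x,y)\dif\nu(y).
\]
Thus $P_n(f\lambda)=P_nf$, and $P_n\lambda=1$ because $S_n$ contains the
constants.

\begin{thm}[{\cite[Lemma~2.1]{PS14}}]\label{thm:PS}
For each $r\geq1$ there are $C_r>0$ and $q_r\in(0,1)$ with the following
property. If $\mathscr F$ is generated by a partition of $I$ into consecutive
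intervals $J_1,\ldots,J_m$, the kernel $K$ of the orthogonal projector onto
$S^r(\mathscr F)$ satisfies
\[
 |K(x,y)|\leq C_r\frac{q_r^{|i-j|}}{|\conv(J_i\cup J_j)|},
 \qquad x\in J_i,\ y\in J_j.
\]
\end{thm}

A \emph{block} of level $n$ is a set $R=R^1\times\cdots\times R^d\subset\Omega$,
where $R^\ell$ is the union of $m_\ell+1\geq1$ consecutive atoms of
$\mathscr F_n^\ell$. Its \emph{size} is $s(R)=m_1+\cdots+m_d$. The level is
considered part of the data of a block. Let $R_n(x,y)$ be the smallest block of
level $n$ that contains $x$ and $y$. With $\rho=\max_\ell q_{k_\ell}^{1/2}<1$,
Theorem~\ref{thm:PS} gives
\begin{equation}\label{eq:kernel}
 |K_n(x,y)|\leq C\,\frac{\rho^{2s(R)}}{|R|},\qquad R=R_n(x,y),\quad x,y\in\Omega.
\end{equation}
The block $R_n(x,y)$ depends on $y$ only through the atom $A$ of $\mathscr F_n$
containing $y$. It contains $A$, and its size is $|m|_1$, where
$m\in\mathbb Z^d$ is the offset of $A$ from the atom containing $x$. We
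integrate \eqref{eq:kernel} atom by atom and use
$\sum_{m\in\mathbb Z^d}\rho^{|m|_1}<\infty$. For every finite positive Borel
measure $\theta$ on $\Omega$, this yields
\begin{equation}\label{eq:blocks}
 \mathscr M\theta(x):=\sup_n\int_\Omega|K_n(x,y)|\dif\theta(y)
 \leq C\sup_{R\ni x}\rho^{s(R)}\frac{\theta(R)}{|R|},
\end{equation}
where $R$ runs through the blocks of all levels. In particular
$\mathscr M\lambda\leq C$, which gives (i) by the symmetry of $K_n$.

\section{The maximal function of tensor spline projectors}\label{sec:maximal}

\begin{thm}\label{thm:maximal}
Every finite positive Borel measure $\theta$ on $\Omega$ satisfies
\[
 |\{\mathscr M\theta>t\}|\leq\frac Ct\,\theta(\Omega),\qquad t>0.
\]
\end{thm}
\begin{proof}
There are only countably many blocks. By \eqref{eq:blocks}, it is therefore
enough to bound the measure of the union of a finite family $\mathscr R$ of
blocks with $\rho^{s(R)}\theta(R)>t|R|$. After discarding redundant blocks, we
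may assume that no member of $\mathscr R$ is contained in another.

Let $y$ be a point of a block $R$ of level $n$. The \emph{position} of $y$ in
$R$ is the vector $p=(a_1,b_1,\ldots,a_d,b_d)\in\mathbb N_0^{2d}$, where
$a_\ell$ and $b_\ell$ count the atoms of $\mathscr F_n^\ell$ in $R^\ell$ to the
left and to the right of the atom containing $y_\ell$. Note that $|p|_1=s(R)$.
If $y$ has the same position in a block $R'$ of level $n'\geq n$, then
$R'\subset R$. Indeed, under refinement the $j$th endpoint of an atom on either
side of $y_\ell$ can only move towards $y_\ell$. So the members of $\mathscr R$
that contain $y$ give it distinct positions, and
\[
 \sum_{R\in\mathscr R}\rho^{s(R)}\charfun_R(y)
 \leq\sum_{p\in\mathbb N_0^{2d}}\rho^{|p|_1}=(1-\rho)^{-2d}.
\]
Integrating with respect to $\theta$, we obtain
\[
 \sum_{R\in\mathscr R}|R|\leq\frac1t\sum_{R\in\mathscr R}\rho^{s(R)}\theta(R)
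 \leq\frac{\theta(\Omega)}{(1-\rho)^{2d}\,t}.\qedhere
\]
\end{proof}

A martingale spline sequence satisfies $g_n=P_ng_m$ for $n\leq m$, so that
$\max_{n\leq m}\|g_n\|\leq\mathscr M(\|g_m\|\lambda)$. Applying
Theorem~\ref{thm:maximal} and letting $m\to\infty$ proves (ii).

We will also use the following form of dominated convergence.

\begin{cor}\label{cor:dominated}
Let $(Y,\sigma)$ be a finite measure space and let $\pi:Y\to\Omega$ be
measurable. If the measurable functions $u_n$ on $Y$ are uniformly bounded and
tend to zero pointwise, then
\[
 \int_Y|K_n(x,\pi(y))\,u_n(y)|\dif\sigma(y)\to0
 \qquad\text{for almost every }x\in\Omega.
\]
\end{cor}
\begin{proof}
Let $\theta_N$ be the image under $\pi$ of the measure
$(\sup_{n\geq N}|u_n|)\,\sigma$. The upper limit of the integrals is at most
$\mathscr M\theta_N(x)$ for every $N$. Since $\theta_N(\Omega)\to0$,
Theorem~\ref{thm:maximal} shows that $\mathscr M\theta_N\to0$ in measure.
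\end{proof}

\section{The convergence theorem for measures}\label{sec:measures}

\begin{lem}\label{lem:kernel}
Let $d=1$ and $\varphi\in\mathscr L$. The functions
\[
 c_n(x,y)=\big(\varphi(y)-\varphi(x)\big)K_n(x,y)
\]
are uniformly bounded and converge at every point of $\Omega\times\Omega$.
\end{lem}
\begin{proof}
Let $\varphi$ be a polynomial on the atoms of $\mathscr F_N$, let $L$ be a
bound for its derivative on these atoms, and let $n\geq N$.

If $k=1$, then $K_n(x,y)=1/|A|$ when $x$ and $y$ lie in the same atom $A$ of
$\mathscr F_n$, and $K_n(x,y)=0$ otherwise. Hence $|c_n|\leq L$, and the
sequence $c_n(x,y)$ is either eventually zero or monotone.

If $k\geq2$, then $\varphi$ is $L$-Lipschitz on $[0,1]$. As
$|x-y|\leq|R_n(x,y)|$, estimate \eqref{eq:kernel} gives
\[
 |c_n(x,y)|\leq CL\rho^{2s(R_n(x,y))}\leq CL.
\]
To prove convergence, we may assume $x<y$. If $(x,y)$ contains infinitely many
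knots, this estimate shows that $c_n(x,y)\to0$. Otherwise, there is $\delta>0$
such that $(x,x+\delta)$ and $(y-\delta,y)$ contain no knots. Then, for every
$n$, each of $x$ and $y$ lies in the closure of an atom of length at least
$\delta$. By \eqref{eq:kernel} and continuity, $K_n(x,x)$ and $K_n(y,y)$ are at
most $C/\delta$. Choose an orthonormal sequence $(e_j)$ whose first $\dim S_n$
terms span $S_n$ for each $n$, so that
\[
 K_n(u,v)=\sum_{j\leq\dim S_n}e_j(u)e_j(v).
\]
We have just shown that $\sum_je_j(x)^2$ and $\sum_je_j(y)^2$ are finite. Thus
$K_n(x,y)$ converges by the Cauchy--Schwarz inequality.
\end{proof}

\begin{thm}\label{thm:measures}
Let $X$ be any Banach space, let $\mu\geq\lambda$ be a finite Borel measure on
$\Omega$, and let $h\in L^1_X(\mu)$. Then $P_n(h\mu)$ converges almost
everywhere.
\end{thm}
\begin{proof}
We use induction on $d$. The statement implies that $P_n\nu$ converges almost
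everywhere for every finite signed measure $\nu$, since $\nu$ has a density
with respect to $|\nu|+\lambda$. If $d>1$, we assume this in dimension $d-1$.

\smallskip
\textsc{Part I:} Commutators with functions in $\mathscr L$.
We claim that
\[
 [P_n,\varphi]\nu:=P_n(\varphi\nu)-\varphi\,P_n\nu
\]
converges almost everywhere for all $\varphi\in\mathscr L$ and all finite
signed measures $\nu$. By linearity and the identity
\[
 [P_n,\varphi\psi]\nu=[P_n,\varphi](\psi\nu)+\varphi\,[P_n,\psi]\nu,
\]
we may assume that $\varphi$ depends on one coordinate only, say the first.
Write $x=(x_1,x')$, and let $K_n'$ and $P_n'$ be the kernel and the projector
in the remaining variables. Fix $x_1$. In the notation of
Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:commutator}
 [P_n,\varphi]\nu(x_1,x')=\int_\Omega c_n(x_1,y_1)K_n'(x',y')\dif\nu(y),
\end{equation}
and $c_n(x_1,\cdot)$ converges boundedly to a function $c$. If $d=1$, the
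factor $K_n'$ is absent and the claim follows by dominated convergence. If
$d>1$, apply Corollary~\ref{cor:dominated} in dimension $d-1$ with
$\sigma=|\nu|$, $\pi(y)=y'$ and $u_n(y)=c_n(x_1,y_1)-c(y_1)$. It shows that,
for almost every $x'$, the difference between \eqref{eq:commutator} and
\[
 \int_\Omega c(y_1)K_n'(x',y')\dif\nu(y)=P_n'\nu'(x')
\]
tends to zero, where $\nu'$ is the image of $c\nu$ under $\pi$. By the
induction hypothesis, $P_n'\nu'(x')$ converges for almost every $x'$. The set
on which the continuous functions $[P_n,\varphi]\nu$ converge is Borel, so
Fubini's theorem proves the claim.

\smallskip
\textsc{Part II:} Commutators with integrable functions.
Since $\lambda\leq\mu$, the function
\[
 D_nh:=P_n(h\mu)-h\,P_n\mu
\]
is defined almost everywhere. Choose $\varphi_j\in\mathscr L\otimes X$ with
$\varphi_j\to h$ in $L^1_X(\mu)$. By Part~I, $(D_n\varphi_j)_n$ converges
almost everywhere for each $j$. Hence, almost everywhere,
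\begin{align*}
 \limsup_{m,n\to\infty}\|D_nh-D_mh\|
 &\leq2\sup_n\|D_n(h-\varphi_j)\|\\
 &\leq2\mathscr M\big(\|h-\varphi_j\|\mu\big)+2\|h-\varphi_j\|\,\mathscr M\mu.
\end{align*}
The right-hand side tends to zero in measure as $j\to\infty$. For the first
term this is Theorem~\ref{thm:maximal}. For the second, $\mathscr M\mu$ is
finite almost everywhere by the same theorem, and $\varphi_j\to h$ in
$L^1_X(\lambda)$. Thus $D_nh$ converges almost everywhere.

\smallskip
\textsc{Part III:} Conclusion.
Write $\lambda=w\mu$ with $w\in L^1(\mu)$. Then $w>0$ almost everywhere with
respect to $\lambda$. By Part~II for $X=\mathbb R$, the sequence
\[
 D_nw=P_n\lambda-w\,P_n\mu=1-w\,P_n\mu
\]
converges almost everywhere. Therefore so does $P_n\mu$, and with it
$P_n(h\mu)=D_nh+h\,P_n\mu$.
\end{proof}

The case $\mu=\lambda$ is statement (iii), the limit being integrable by (i)
and Fatou's lemma.

\begin{remark}
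On $L^2$, the projectors $P_n$ converge strongly to the orthogonal projector
$P_\infty$ onto the closure of $\bigcup_nS_n$. By (i) and density, they also
converge strongly on $L^1_X$, to the extension of $P_\infty$. So the limit in
(iii) is $P_\infty f$.
\end{remark}

\section{The convergence theorem for martingale spline sequences}\label{sec:conv}

\begin{thm}\label{thm:main}
Suppose that $X$ has the RNP and that $(\mathscr F_n)$ is an arbitrary interval
filtration on $I^d$. Then every martingale spline sequence $(g_n)$ that is
bounded in $L^1_X(I^d)$ converges almost everywhere to a function
$g\in L^1_X(I^d)$.
\end{thm}
\begin{proof}
A subsequence of the measures $\|g_j\|\lambda$ converges weak* to a finite
positive Borel measure $\mu_0$ on $\Omega$. Put $\mu=\mu_0+\lambda$.

For $\varphi\in\mathscr L$, the sequence $P_n\varphi$ is uniformly bounded and
converges at \emph{every} point of $\Omega$. Indeed, for $d=1$ this follows
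from Lemma~\ref{lem:kernel} and
\[
 P_n\varphi(x)=\varphi(x)+\int_\Omega c_n(x,y)\dif\lambda(y),
\]
and the general case follows by taking tensor products. For $j\geq m,n$ we have
$g_n=P_ng_j$ and $g_m=P_mg_j$, so the symmetry of the kernels gives
\[
 \Big\|\int\varphi\,(g_n-g_m)\dif\lambda\Big\|
 =\Big\|\int(P_n\varphi-P_m\varphi)\,g_j\dif\lambda\Big\|
 \leq\int|P_n\varphi-P_m\varphi|\,\|g_j\|\dif\lambda.
\]
Letting $j\to\infty$ along the subsequence, we see that the left-hand side is
at most $\int|P_n\varphi-P_m\varphi|\dif\mu$. This tends to zero as
$m,n\to\infty$ by dominated convergence. Hence the limit
\[
 T\varphi=\lim_n\int\varphi\,g_n\dif\lambda,\qquad\varphi\in\mathscr L,
\]
exists in $X$. Passing to the same subsequence shows that
$\|T\varphi\|\leq\int|\varphi|\dif\mu$, so $T$ extends to $L^1(\mu)$ with this
bound. The vector measure $B\mapsto T\charfun_B$ is then countably additive,
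with variation at most $\mu$. By the RNP it has a density $h\in L^1_X(\mu)$,
and $T\varphi=\int\varphi h\dif\mu$ for all bounded Borel functions $\varphi$.
Taking $\varphi=K_n(x,\cdot)\in S_n\subset\mathscr L$, we find
\[
 g_n(x)=\lim_jP_ng_j(x)=T\big(K_n(x,\cdot)\big)=P_n(h\mu)(x).
\]
By Theorem~\ref{thm:measures}, $(g_n)$ converges almost everywhere. The limit
belongs to $L^1_X(I^d)$ by Fatou's lemma.
\end{proof}

\begin{remark}[The limit function]
The proof also gives a counterpart of the formula for $g$ in \cite{Pas21}. Let
$V^\ell$ be the set of $x\in I$ for which the lengths of the atoms of
$\mathscr F_n^\ell$ containing $x$ are bounded below. Let $W^\ell$ consist of
the other points of $(0,1)$ that are not knots. These two sets cover $I$ up to
a countable set.

If $x\in W^\ell$, knots accumulate at $x$ from both sides, so the limit of
$c_n(x,\cdot)$ in Lemma~\ref{lem:kernel} is zero. Parts~I and~II above then
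show that $D_nh\to0$ and $D_nw\to0$ almost everywhere on
$W^1\times\cdots\times W^d$. On this set, $P_n(h\mu)$ therefore tends almost
everywhere to $h/w$, the density of the absolutely continuous part of $h\mu$.

If $x\in V^\ell$, the functions $K_n^\ell(x,\cdot)$ are uniformly bounded by
\eqref{eq:kernel}. They converge pointwise to a function
$K_\infty^\ell(x,\cdot)$: away from $x$ by Lemma~\ref{lem:kernel}, and at $x$
by monotonicity. After reordering the coordinates, fix
$x'\in V^1\times\cdots\times V^r$ with $0<r<d$, and let $\nu_{x'}$ be the image
of the vector measure
\[
 \prod_{\ell\leq r}K_\infty^\ell(x_\ell,y_\ell)\,h(y)\dif\mu(y)
\]
under the projection onto the last $d-r$ coordinates. By
Corollary~\ref{cor:dominated}, $g_n(x',\cdot)$ differs from the
$(d-r)$-dimensional spline projection of $\nu_{x'}$ by a sequence that tends to
zero almost everywhere. By the RNP, the preceding paragraph applies to
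$\nu_{x'}$. Thus, almost everywhere on $W^{r+1}\times\cdots\times W^d$, the
limit of $g_n(x',\cdot)$ is the density of the absolutely continuous part of
$\nu_{x'}$. For $r=d$, dominated convergence shows that the limit of $g_n(x')$
is the integral of the displayed measure over $\Omega$.
\end{remark}

\begin{remark}[Necessity of the RNP]
The converse of Theorem~\ref{thm:main} is due to \cite{Pas20}. For completeness
we recall a short argument, following the approach of
\cite[Section~4.5]{Pas26}. If $X$ fails the RNP, some bounded operator
$T:L^1(I)\to X$ is not given by integration against a function in $L^\infty_X$
\cite[Theorem~III.1.5 and Corollary~V.3.8]{DU77}. Take $d=1$ and the dyadic
filtration, and put $g_n(x)=T(K_n(x,\cdot))$. These functions are uniformly
bounded because $\mathscr M\lambda\leq C$. They satisfy
$\int\varphi g_n\dif\lambda=TP_n\varphi$ for $\varphi\in L^1$, and so they form
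a martingale spline sequence. Since $P_n\varphi\to\varphi$ in $L^1$, an almost
everywhere limit of $(g_n)$ would represent $T$, which is impossible. For
$d>1$, regard $g_n$ as a function of the first coordinate.
\end{remark}

\end{document}
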